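# A sign rule for slepton spin at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an event weight $w$, a function of the two lepton momenta alone, whose mean identifies the spin of a Drell–Yan pair decaying to leptons and invisible particles. At leading order the mean is proved to be negative for sleptons, zero for phase-space production, and positive for spin-½ particles with isotropic decays. The signs hold for all masses that populate the selection and for all parton distributions. They hold after cuts on $m_{T2}$, dilepton mass, missing momentum, and lepton momenta and pseudorapidities. The spin test therefore needs neither a mass measurement nor a signal template. If no separate lepton $p_T$ threshold is imposed, the rule is also proved with full spin correlations for Kaluza–Klein leptons whose invisible daughter has at least 44% of their mass. In the absence of cuts, $w$ needs 11% fewer events than the second Legendre moment of $\cos\theta^*_{ll}$ near threshold, and the same number at high energy.

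## 1 Introduction

An excess of events with two leptons and missing momentum would not by itself establish supersymmetry (SUSY). The Kaluza–Klein (KK) leptons of universal extra dimensions (UED) give the same final state as sleptons, and a spin measurement is needed to separate them.

Barr [1] showed that this can be done with the variable $\cos\theta^*_{ll}=\tanh(\Delta\eta/2)$. At five benchmark spectra, his simulations separated SUSY from phase space (PS) and from UED with 100–300 fb$^{-1}$. The comparison distributions were generated for given masses and parton distributions, and KK spin correlations were neglected.

Later work has increased the sensitivity. Cho, Choi, Kim and Park [2] approximate the invisible momenta using $m_{T2}$. Horton [3] reconstructs them probabilistically, given the masses. Chen and Freitas [4] add further variables, including the azimuthal separation, and compare with a likelihood analysis. Moortgat-Pick, Rolbiecki and Tattersall [5] reduce Barr's distribution to an asymmetry. The closest in aim to this paper is Melia [6]. He gives a more powerful angle, and proves that before cuts its distribution does not depend on the invisible mass. It does depend on the velocities of the parents, and hence on their mass and on the parton distributions.

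Each of these methods compares the data with a prediction that depends on such inputs. Here we remove that dependence. One observable distinguishes all three hypotheses of [1] by the sign of its mean, separately at every partonic energy and rapidity, and with the cuts included. To our knowledge no such result has been obtained for this process. The improvement is in the range of validity of the test. We do not claim more power than a likelihood analysis with known masses.

Several ideas are borrowed. Weights whose mean is insensitive to the parent velocity were introduced for mass measurements in [7]. A sign that distinguishes spins was found in vector boson fusion in [8]. Generating zero-mean functions with a differential operator is the idea behind Stein's method [9]. Our operator is the Lorentz Casimir $\mathbf J\cdot\mathbf K$, whose vanishing on rotation-invariant states is classical [10]. The main work below is to prove that the mean has a definite sign when production is anisotropic.

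Section 2 introduces the weight. Section 3 builds in the event selection, states and proves the results, and examines the statistical power. Section 4 discusses systematic uncertainties and the limits of the proofs, and section 5 concludes. All results are analytic.

## 2 Angular distributions, and the weight $w$

We consider
$$q\bar q\to\gamma/Z\to Y^+Y^-\to \ell^+X\,\ell^-\bar X ,$$
where $Y$ has mass $M$ and the invisible $X$ has mass $m$. We work at leading order, so the pair has no transverse momentum. The parents are narrow and the leptons massless. Each lepton has energy $E^*=(M^2-m^2)/2M$ in its parent's rest frame.

In the pair rest frame the parents have velocities $\pm\boldsymbol\beta$, at an angle $\theta^*$ to the beam axis $z$. The production distribution is proportional to
$$1+b_1\cos\theta^*+b\,P_2(\cos\theta^*),\qquad 
b=\begin{cases}-1&\text{SUSY},\\ 0&\text{PS},\\ \beta^2/(3-\beta^2)&\text{UED}.\end{cases}\tag{1}$$
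All three cases have $b_1=0$. A fermion with general vector and axial couplings can have $b_1\ne0$, but always has $b>0$ [6].

Let the leptons have momenta $\ell_i$, with transverse momenta $p_i$, pseudorapidities $\eta_i$ and azimuths $\phi_i$. Define
$$\Delta\eta=\eta_1-\eta_2,\qquad c=\cos\theta^*_{ll}=\tanh(\Delta\eta/2),\qquad \phi=\phi_1-\phi_2-\pi .$$
Rotations and boosts of the two momenta are generated by
$$\mathbf J=\sum_i\boldsymbol\ell_i\times\nabla_i,\qquad \mathbf K=\sum_i|\boldsymbol\ell_i|\nabla_i .$$
The operator $\mathcal C=\mathbf J\cdot\mathbf K=\mathbf K\cdot\mathbf J$ has the same form in every Lorentz frame. It commutes with separate rescalings of $\ell_1$ and $\ell_2$. It is symmetric for the measure $d\ell_1d\ell_2$, where $d\ell=d^3\ell/|\boldsymbol\ell|$.

On functions invariant under rotations about the beam, with $\partial_i=\partial/\partial\ln p_i$, it reads
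$$\begin{aligned}\mathcal C={}&-(1+\cosh\Delta\eta\cos\phi)(\partial_{\eta_1}-\partial_{\eta_2})\partial_\phi+\sinh\Delta\eta\cos\phi\,(\partial_1+\partial_2)\partial_\phi\\
&+\sin\phi\left[\sinh\Delta\eta\,(\partial_1\partial_2-\partial_{\eta_1}\partial_{\eta_2}-\partial_\phi^2)+\cosh\Delta\eta\,(\partial_1\partial_{\eta_2}-\partial_{\eta_1}\partial_2)\right].\end{aligned}\tag{2}$$

Our weights have the form $w=\mathcal C\chi$. They share the following property.

**Null property.** *If a lepton density, of either sign, is rotation invariant in some frame, then its integral against $\mathcal C\chi$ vanishes.*

Indeed, in that frame $\mathcal C\chi=\sum_aJ_a(K_a\chi)$, and each term integrates to zero over rotations about the axis $a$. The frame need not be known in order to compute $w$.

Without cuts we take $\chi$ to be
$$A(c,\phi)=\tfrac14\,c\,(1-c^2)\sin\phi\,\left[1+(1-c^2)(1-\cos\phi)\right].\tag{3}$$
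Equation (2) then gives
$$w_{\rm inc}=\frac{15c^4-10c^6-1}{4}-\frac{3(1-c^2)(2-9c^2+15c^4)}{16}\cos\phi+\frac{(1-c^2)^2(2-5c^2)}{16}\cos3\phi .\tag{4}$$
At $\phi=0$ this equals $P_2(c)$. It is thus the Legendre moment of Barr's variable, corrected for acoplanarity so that its phase-space mean vanishes at every $\beta$. The sign proofs below work because $A$ is symmetric in the leptons and has the sign of $c\sin\phi$.

## 3 Calculation of the mean weight

### 3.1 Event selection

Multiplying (4) by cuts would destroy the null property. The cuts must be placed inside $\chi$, before $\mathcal C$ acts. We use
$$m_{CT}^2=2p_1p_2(1-\cos\phi),\qquad m_{\ell\ell}^2=2p_1p_2(\cosh\Delta\eta+\cos\phi).$$
Without recoil, the contransverse mass $m_{CT}$ [11] equals $m_{T2}$ with massless trial particles [12].

Choose cut values $m_1,m_2>0$ and $p_0\ge0$. Choose also a smooth function $\omega(\eta)\ge0$ that vanishes outside the detector acceptance. With $\Theta$ denoting an indicator function, set
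$$\tau=\frac{m_1^2}{m_{CT}^2}+\frac{m_2^2}{m_{\ell\ell}^2},\qquad a=A(c,\phi)\,\omega(\eta_1)\,\omega(\eta_2),$$
$$\psi(\ell_1,\ell_2)=a\;\Theta(\tau<4)\,\Theta(p_1>p_0)\,\Theta(p_2>p_0).$$
The weight is defined by
$$\boxed{\;w=\mathcal C\chi,\qquad \chi=840\int_0^\infty\! dz_1dz_2\;z_1z_2\,h(z_1+z_2)\,\psi(z_1\ell_1,z_2\ell_2),\qquad h(\xi)=(1-\xi)_+^3\;}\tag{5}$$
Thus $\chi$ is $a$ times a turn-on function, which tends to one far above the cuts.

The integrand requires $z_1+z_2<1$, and so $\tau(\ell_1,\ell_2)<4z_1z_2<1$. Hence $w$ vanishes unless
$$m_{CT}\ge m_1,\qquad m_{\ell\ell}\ge m_2,\qquad p_1,p_2\ge p_0 .$$
The missing transverse momentum is at least $m_{CT}$, and the harder lepton has $p_T\ge m_{CT}/2$. With $m_1=100$ GeV, $m_2=150$ GeV, $p_0=30$ GeV and $\omega$ supported in $|\eta|<2.5$, every event of nonzero weight therefore passes all the lepton and missing-momentum cuts of [1].

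In the variables $\ln z_i$, the turn-on function integrates a $C^2$, exponentially decaying density over a polygonal region. The edges of this region move linearly with $\ln p_1$, $\ln p_2$ and $\ln\tau$. So $\chi$ has locally Lipschitz first derivatives, which suffices for the null property. It also follows that $w$ is bounded on the phase space of any collider.

### 3.2 Results

Fix $E^*$, the speed $0<\beta<1$ and the rapidity of the pair. Call these values *accessible* if $\chi\neq0$ with nonzero probability. Other values contribute nothing to $\langle w\rangle$.

**Result 1.** *For the production distribution (1) with isotropic decays,*
$$\langle w\rangle=b\,G,$$
*where $G$ does not depend on $b$ or $b_1$, and $G>0$ at all accessible values. In particular*
$$\langle w\rangle_{\rm SUSY}<0,\qquad\langle w\rangle_{\rm PS}=0,\qquad\langle w\rangle_{\rm UED}>0 .\tag{6}$$

Isotropic decay is exact for sleptons. For fermions it is the approximation made in [1, 6], and the next result goes beyond it. Let the two leptons have spin analysing powers $\alpha$ and $-\alpha$.

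**Result 2.** *Take $p_0=0$. For spin-½ parents with vector couplings to $\gamma/Z$, with all polarisations and spin correlations included, $\langle w\rangle>0$ at all accessible values provided that $\alpha^2\le1/5$.*

For a chiral decay to a vector particle such as the KK photon,
$$|\alpha|=\frac{|M^2-2m^2|}{M^2+2m^2},$$
as in $t\to bW$. The condition therefore holds whenever $m/M\ge0.44$. This includes minimal UED. It also includes all five spectra for which [1] found sensitivity, where $m/M>0.46$.

A hadronic cross section is a sum over flavours, $\beta$ and rapidity with non-negative coefficients. Both results therefore hold for arbitrary parton distributions. They also hold for mixtures of parents of the same spin, such as left- and right-handed sleptons of different masses.

### 3.3 Averaging over the decays

We work in the pair rest frame, in units with $E^*=1$. The parent four-velocities are $u_{1,2}=(\gamma,\pm\mathbf u)$, with $\mathbf u=\gamma\boldsymbol\beta$ and $U=|\mathbf u|^2=\gamma^2-1$. An overbar denotes the uniform average over the direction of $\mathbf u$. We write $\langle\cdot\rangle_0$ for the average with isotropic production and decay.

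For two null momenta $k_i=E_i(1,\mathbf e_i)$, define
$$P=k_1+k_2,\qquad D=k_1-k_2,\qquad \sigma=k_1\cdot k_2,\qquad B=(\mathbf k_1\times\mathbf k_2)_z ,$$
and $d=|\mathbf D|=\sqrt{D_0^2+2\sigma}$. Let $x$ be the cosine of the angle between $\mathbf u$ and $\mathbf D$, and put
$$\xi=u_1\cdot k_1+u_2\cdot k_2=\gamma P_0-\sqrt U\,d\,x,\qquad v=U(1-x^2).$$

Two identities are needed. For the first, let $L(\mathbf u,\ell_1,\ell_2)$ be homogeneous of degree $j$ in each lepton momentum, and let
$$\chi=840\int dz_1dz_2\,(z_1z_2)^{1+j}f(z_1+z_2)\,\psi(z_1\ell_1,z_2\ell_2).$$
Then
$$\langle L\,\mathcal C\chi\rangle_0=\mathcal N\int dk_1dk_2\;\psi\;\mathcal C\,\overline{f(\xi)L(\mathbf u,k_1,k_2)},\qquad \mathcal N=\frac{840}{(4\pi)^2}.\tag{7}$$

To see this, write each decay measure as $d\ell_i\,\delta(u_i\cdot\ell_i-1)/4\pi$ and substitute $k_i=z_i\ell_i$. The measure becomes $dk_i\,\delta(u_i\cdot k_i-z_i)/(4\pi z_i)$. All powers of $z_i$ cancel, and the $z_i$ integrals give $f(\xi)$. Since $\mathcal C$ commutes with the rescalings and is symmetric, (7) follows.

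There are no boundary terms for the functions used here. The factor $f(\xi)$ vanishes for large $k_i$, and $\psi$ then vanishes for small $k_i$. The steps in $\psi$ can be smoothed by averaging over small Lorentz transformations and rescalings, which commute with $\mathcal C$, and the smoothing removed at the end.

The second identity concerns functions $f_1,f_2,f_3$ of $(P_0,D_0,\sigma)$:
$$\mathcal C\left(f_1D_z^2+2f_2D_zP_z+f_3P_z^2\right)=-4B\left[D_z\left(\partial_{P_0}f_1-\partial_{D_0}f_2\right)+P_z\left(\partial_{P_0}f_2-\partial_{D_0}f_3\right)\right].\tag{8}$$
To obtain it, apply $\mathbf J$ first. It annihilates the $f_i$, and gives $\mathbf JV_z=\mathbf V\times\hat z$ for $V=P,D$. Then apply $\mathbf K$, using $\mathbf KV_0=\mathbf V$, $K_aV_b=\delta_{ab}V_0$ and $\mathbf K\sigma=0$. The $\delta_{ab}$ terms vanish, and $(\mathbf P\times\mathbf D)_z=-2B$.

### 3.4 The sign for isotropic decays

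The constant term in (1) drops out by the null property. The $b_1$ term drops out because $w$ is symmetric under exchange of the leptons. Therefore
$$G=\frac{3}{2\beta^2}\langle\beta_z^2w\rangle_0 .$$

Write $\simeq$ for equality up to rotation-invariant terms, which $\mathcal C$ annihilates. Using $P_2(x)=\frac18\partial_x^2(1-x^2)^2$ and integrating twice by parts,
$$\overline{u_z^2\,h(\xi)}\simeq\frac{UD_z^2}{d^2}\,\overline{P_2(x)h(\xi)}=\frac{D_z^2}{8}\,\overline{v^2h''(\xi)} .$$
Now use (7) with $j=0$, together with (8) and $h'''=-6\,\Theta(\xi<1)$. This gives
$$\langle\beta_z^2w\rangle_0=\frac{3\mathcal N}{\gamma}\int dk_1dk_2\;\psi\,B\,D_z\;\overline{v^2\,\Theta(\xi<1)} .\tag{9}$$

We show that the energy integral in (9) is non-negative for each pair of directions $\mathbf e_1,\mathbf e_2$. The quantity $B$ has the sign of $\sin\phi$, and $c$ has the sign of $e_{1z}-e_{2z}$. Hence
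$$a\,B\,(e_{1z}-e_{2z})\ge0 .\tag{10}$$
Split the remaining factor as
$$D_z=\tfrac12P_0\,(e_{1z}-e_{2z})+\tfrac12D_0\,(e_{1z}+e_{2z}).\tag{11}$$
By (10), the first term gives a non-negative integrand.

For the second term, pair $(E_1,E_2)$ with $(E_2,E_1)$, taking $E_1>E_2$. The exchange reverses $D_0$. It leaves $P_0$, $d$, $B$, $\tau$ and the measure unchanged. The only other factor that changes is the threshold
$$T(E_1,E_2)=\Theta\big(\min(E_1s_1,E_2s_2)>p_0\big),\qquad s_i=\sqrt{1-e_{iz}^2}.$$
The paired integrand is therefore a non-negative multiple of
$$(e_{1z}^2-e_{2z}^2)\,\left[T(E_1,E_2)-T(E_2,E_1)\right].$$
If $e_{1z}^2\ge e_{2z}^2$, then $s_1\le s_2$, and
$$\min(E_1s_1,E_2s_2)\ge E_2s_1=\min(E_2s_1,E_1s_2).$$
Both factors are then non-negative. In the opposite case both are non-positive. So the second term is also non-negative.

The first term gives a strictly positive integral whenever $\psi\ne0$ and $\xi<1$ hold together on a set of positive measure. By the substitution used for (7), this is equivalent to $\langle|\chi|\rangle_0>0$, which is accessibility. This proves Result 1.

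### 3.5 Spin correlations

Let $\mathbf n_i$ be the lepton directions in the parent rest frames, reached from the pair frame by pure boosts. Let $\Pi$ be the matrix that multiplies the component along $\boldsymbol\beta$ by $1/\gamma$ and leaves the perpendicular components unchanged.

A vector current with real polarisation $\boldsymbol\epsilon$ has a two-component amplitude proportional to the Pauli matrix along $\Pi\boldsymbol\epsilon$, times $|\Pi\boldsymbol\epsilon|$. It thus creates the spin triplet with zero projection on $\Pi\boldsymbol\epsilon$. Including the decays, the density is
$$L(\boldsymbol\epsilon)=|\Pi\boldsymbol\epsilon|^2\,(1-\alpha^2\,\mathbf n_1\cdot\mathbf n_2)+2\alpha^2\,(\mathbf n_1\cdot\Pi\boldsymbol\epsilon)(\mathbf n_2\cdot\Pi\boldsymbol\epsilon).\tag{12}$$
The normalised Drell–Yan density is
$$\frac{3\,[L(\hat x)+L(\hat y)]}{2(3-\beta^2)} .$$
Parity violation in the quark coupling adds a term proportional to $\alpha(\mathbf n_1-\mathbf n_2)\cdot(\Pi\hat x\times\Pi\hat y)$. This term is odd under exchange of the two decay chains, so it does not contribute to $\langle w\rangle$.

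The sum of $L$ over all three axes is rotation invariant, so $L(\hat x)+L(\hat y)\simeq-L(\hat z)$. Boosting the leptons to the pair frame gives
$$\Pi\mathbf n_1=\boldsymbol\ell_1-\boldsymbol\beta\,\ell_1^0,\qquad \Pi\mathbf n_2=\boldsymbol\ell_2+\boldsymbol\beta\,\ell_2^0,\qquad 1+\mathbf n_1\cdot\mathbf n_2=2\ell_1^0\ell_2^0-\ell_1\cdot\ell_2 .$$
Substituting these in (12), we find
$$-L(\hat z)\simeq(1+\alpha^2)\beta_z^2+\alpha^2R(\ell_1,\ell_2),$$
where
$$R(k_1,k_2)=\sigma\beta_z^2+\tfrac12(D_z^2-P_z^2)-\beta_z(P_0D_z-D_0P_z).$$
The $\beta_z^2$ term was evaluated in (9). It remains to evaluate the term $R$.

**A second form of $\chi$.** Since $R$ is bilinear in the momenta, we need (7) with $j=1$. Put $\lambda=2/\sqrt\tau$, and for $\lambda>1$ define
$$\nu_2=1,\qquad \nu_1=\tfrac12(1-\lambda^{-4}),\qquad \nu_0=\tfrac14\left(1-\lambda^{-4}-4\lambda^{-4}\ln\lambda\right).$$
All three are set to zero for $\lambda<1$. They satisfy
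$$\nu_{n+1}=\left(\tfrac12\lambda\partial_\lambda+2\right)\nu_n .\tag{13}$$
For $p_0=0$ we have $\psi=a\nu_2$. Inside (5), $\lambda^2$ is proportional to $z_1z_2$, so
$$z_1z_2\,\nu_2=\partial_{z_1}\partial_{z_2}\left[(z_1z_2)^2\nu_0\right].$$
Integration by parts puts the same $\chi$ in the form required by (7), with $j=1$, $f=h''$, and $\psi$ replaced by $a\nu_0$.

**The action of $\mathcal C$.** Let $\mathcal D$ generate the common rescaling of $k_1$ and $k_2$. We claim that
$$\mathcal C\,\overline{f(\xi)R}=-\frac2\gamma\left[BD_z\,\overline{f'(\xi)}+\mathcal D\!\left(BD_z\,\overline{v f'(\xi)}\right)\right].\tag{14}$$
Both sides are linear in $f$, and exponentials span a dense set of smooth functions on bounded intervals. By rescaling the momenta, it is enough to check $f=e^{-\xi}$. The case $f=h''$ then follows as an identity of distributions.

Define $I_0=\overline{e^{\mathbf u\cdot\mathbf D}}$ and $I_{n+1}=d^{-1}\partial_dI_n$. These obey
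$$\overline{u_ze^{\mathbf u\cdot\mathbf D}}=D_zI_1,\qquad \overline{u_z^2e^{\mathbf u\cdot\mathbf D}}\simeq D_z^2I_2,\qquad \overline{v\,e^{\mathbf u\cdot\mathbf D}}=2I_1,$$
$$\partial_{D_0}I_n=D_0I_{n+1},\qquad d^2I_2+3I_1=UI_0 .$$
The coefficients in (8) are
$$(f_1,f_2,f_3)=e^{-\gamma P_0}\left(\frac{\sigma I_2}{\gamma^2}+\frac{I_0}2-\frac{P_0I_1}\gamma,\ \ \frac{D_0I_1}{2\gamma},\ \ -\frac{I_0}2\right).$$
It follows that
$$\partial_{P_0}f_2-\partial_{D_0}f_3=0,\qquad
\partial_{P_0}f_1-\partial_{D_0}f_2=-\frac{e^{-\gamma P_0}}{\gamma}\left[\tfrac12I_0+UI_0-\gamma P_0I_1\right].$$
Since $BD_z$ has degree three,
$$\mathcal D\left(BD_zI_1e^{-\gamma P_0}\right)=BD_z\,e^{-\gamma P_0}\,(UI_0-\gamma P_0I_1).$$
Together with (8), these relations give (14).

The adjoint of $\mathcal D$ is $-(\mathcal D+4)$, and $(\mathcal D+4)\nu_0=2\nu_1$ by (13). Combining (7), (9) and (14), we obtain
$$\langle w\rangle=\frac{9\mathcal N}{2\gamma(3-\beta^2)}\int dk_1dk_2\;a\,B\,D_z\;\overline{\Theta(\xi<1)\left[(1+\alpha^2)v^2\nu_2-8\alpha^2v\,\nu_1+4\alpha^2\nu_0\right]} .\tag{15}$$
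This formula holds for every $\alpha$.

**Positivity.** With $p_0=0$, the second term of (11) cancels under $E_1\leftrightarrow E_2$. By (10), what remains of $aBD_z$ is non-negative.

Fix the directions, the ratio $E_1/E_2$ and $x$, and integrate over the common scale of the momenta. The measure times $BD_z$ is proportional to $\lambda^6d\lambda$, and $\xi<1$ becomes $\lambda<\Lambda$ for some $\Lambda$. If $\Lambda\le1$ the integral is zero. Otherwise it is a non-negative multiple of
$$(1+\alpha^2)v^2H_2-8\alpha^2vH_1+4\alpha^2H_0,\qquad H_n=\int_1^\Lambda\lambda^6\nu_n\,d\lambda .\tag{16}$$

Put $s=\ln\Lambda$ and $F(s)=e^{-3s}H_0$. Equation (13) gives
$$F'=2e^{-3s}H_1,\qquad F''=4e^{-3s}H_2=\tfrac47\left(e^{4s}-e^{-3s}\right).$$
Thus $F$, $F'$ and $F''$ vanish at $s=0$, while $F'''(0)>0$ and $F''''>0$. By Taylor's formula,
$$F(s)=\int(s-t)_+^3\,d\varrho(t),$$
where $\varrho$ is a positive measure with positive density on $t>0$. The Cauchy–Schwarz inequality now gives $(F'/3)^2<F\,F''/6$. Equivalently,
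$$H_1^2<\tfrac32H_0H_2 .$$
For $\alpha\ne0$, the discriminant of (16) as a quadratic in $v$ therefore satisfies
$$16\alpha^2\left[4\alpha^2H_1^2-(1+\alpha^2)H_0H_2\right]<16\alpha^2(5\alpha^2-1)H_0H_2 .$$
So (16) is positive for all $v$ when $0<\alpha^2\le1/5$. Accessibility gives $\langle w\rangle>0$ as in section 3.4, and the case $\alpha=0$ is Result 1. This proves Result 2.

### 3.6 Statistical power

The spin test is a test of the sign of a mean. For a large sample one computes
$$Z=\sum_{\rm events}w\Big/\Big(\sum_{\rm events}w^2\Big)^{1/2}.$$
A value $Z<-n$ excludes PS and the spin-½ hypotheses of Results 1 and 2 at $n$ standard deviations, for all masses and parton distributions at once. A value $Z>n$ excludes sleptons in the same sense.

The cost of this generality can be computed for the inclusive weight (4). We compare it with $P_2(c)$, granting the latter an exactly known PS mean. For an observable $O$, separation from PS at $n$ standard deviations requires
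$$N=\frac{n^2\,{\rm Var}_{\rm PS}\,O}{\left(\langle O\rangle-\langle O\rangle_{\rm PS}\right)^2}$$
events. As $\beta\to1$, the acoplanarity tends to zero and the two observables coincide.

Near threshold, expand the lepton direction densities $(1-\beta^2)/(1\mp\boldsymbol\beta\cdot\mathbf e_i)^2$ to second order. With $r=\operatorname{sech}\eta_1\operatorname{sech}\eta_2$ in the pair frame, this gives
$$\langle O\rangle-\langle O\rangle_{\rm PS}=\tfrac15\,b\beta^2\,\left\{[OQ]+\mathcal O(\beta^2)\right\},$$
$$Q=\tfrac43-\tfrac{10}3r\cosh\Delta\eta+3r^2\sinh^2\Delta\eta-\tfrac43r\cos\phi .$$
In the rest of this subsection, square brackets denote the average over two independent isotropic directions, and primes denote derivatives in $\Delta\eta$.

The density of $\Delta\eta$ is $\frac12(\Delta\eta\coth\Delta\eta)''$. Two integrations by parts give
$$[c^2]=\frac{\pi^2}8-1,\qquad [c^{2k}]=\frac1{k^2-1}\sum_{j=2}^k\frac1{2j-1}\quad(k\ge2).$$
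The measure is proportional to $r^2d\eta_1d\eta_2$, and $2/r=\cosh\Delta\eta+\cosh(\eta_1+\eta_2)$. For an even function $g(\Delta\eta)$ with $g(0)=0$, integration by parts therefore gives
$$[r^{j+1}g]=\frac{2}{j+2}\left[r^j\,(g/\sinh\Delta\eta)'\right].\tag{17}$$
The moments $\rho_k=[rc^{2k}]$ are then
$$\rho_0=\frac{\pi^2}{16},\qquad\rho_1=\frac43-\frac{\pi^2}8,\qquad\rho_2=\frac{3\pi^2}{32}-\frac89,\qquad\rho_3=\frac4{225}.$$
For $O=O_0+O_1\cos\phi+{}$higher harmonics, (17) also gives
$$[OQ]=\left[2O_0''+\tfrac43(1-r\cosh\Delta\eta)O_0-\tfrac23rO_1\right].$$
This is evaluated using $[r\cosh\Delta\eta]=1$ and $(1-c^2)\cosh\Delta\eta=1+c^2$. The results are in table 1.

| Observable | PS mean | Variance | $[OQ]$ | $N\,b^2\beta^4/n^2$ |
|---|---|---|---|---|
| $P_2(c)$ | $\frac{3\pi^2}{16}-2=-0.149$ | 0.1271 | $\frac{20}3-\frac{5\pi^2}8=0.4982$ | 12.8 |
| $w_{\rm inc}$ | $0$ | 0.1423 | $\frac{45\pi^2}{16}-\frac{136}5=0.5583$ | 11.4 |

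*Table 1. The two observables as $\beta\to0$, without cuts or backgrounds.*

In this limit the new weight needs 11% fewer events. The table also shows why $P_2(c)$ needs a template. Its PS mean moves from $-0.149$ at threshold to zero at high energy, where the entire slepton signal is $-0.2$.

The calculation provides an independent check of (9). Without cuts, the small-$\beta$ limit of that formula predicts
$$[w_{\rm inc}Q]=6\,[r^2c^2(2-c^2)]=2\rho_0-11\rho_1+14\rho_2-5\rho_3=\frac{45\pi^2}{16}-\frac{136}5,$$
in agreement with the table.

## 4 Systematic uncertainties

### 4.1 Lepton efficiency and acceptance

The pseudorapidity acceptance is included exactly through $\omega$. Within it, each weight should be divided by the measured reconstruction efficiency for the event. An overall error in that efficiency does not affect the sign. The weight is symmetric in the leptons, so it does not depend on their charge assignment.

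### 4.2 Backgrounds

The weight vanishes in the regions that [1] removes in order to suppress $WW$ and $ZZ$ production. The remaining backgrounds must still be subtracted, and they add to the variance. Since $\sum w$ is linear in the event sample, flavour-symmetric backgrounds can be removed by subtracting the corresponding sum over $e\mu$ events.

### 4.3 Spectrum and decay modes

Masses, branching fractions and parton distributions affect the size of $\langle w\rangle$ but not its sign. The same is true of a common error in the lepton energy scale, which only changes $E^*$.

For $p_0=0$ more can be said. If the leptons have different rest-frame energies $E_1^*$ and $E_2^*$, the weight depends on them only through their product. Result 1 then applies with $E^*=\sqrt{E_1^*E_2^*}$, and can be averaged over any energy spectra. The slepton sign therefore survives three-body and cascade decays that give one lepton from each parent, provided no cut is made on the other decay products.

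### 4.4 Large analysing power

Result 2 does not cover $\alpha^2>1/5$, a range which includes chiral decays to an invisible scalar. Nor does it cover spin correlations together with $p_0>0$. For $p_0=0$ and $m_1=100$ GeV the selection still forces $p_1p_2\ge(50\ {\rm GeV})^2$, so one lepton can be soft only if the other is very hard.

A weaker statement holds for all $\alpha$ and $p_0$. By (12), spin correlations multiply the exchange-symmetric part of the density by a factor between $1-\alpha^2$ and $1+\alpha^2$. Treating $w>0$ and $w<0$ separately gives
$$\big\langle w+\alpha^2|w|\big\rangle\ge(1-\alpha^4)\,bG\ge0 .$$
This is again a test without templates, but it loses its power as $|\alpha|\to1$.

### 4.5 Recoil and other omitted effects

The null property holds for any transverse momentum of the pair, because $\mathcal C$ is Lorentz invariant. The strict signs have been proved only without recoil. QCD radiation, finite widths, detector resolution and other production mechanisms need separate study. Spin-1 parents have not been considered.

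We also give no luminosity forecast. The turn-on in (5) is gradual, and its derivatives add to the variance, so table 1 should not be read as a comparison after cuts.

## 5 Conclusions

We have shown that, at leading order, slepton spin can be read from the sign of one dilepton average. The weight (5) has negative mean for sleptons, zero mean for phase space, and positive mean for the UED hypothesis of [1]. This holds for every accessible spectrum and every set of parton distributions, within the cuts needed at the LHC. Without a separate lepton threshold, the UED sign also holds with full spin correlations for $m/M\ge0.44$.

A discrimination previously established by simulation at chosen masses thus becomes an inequality that requires no knowledge of them. The next steps are to include recoil and detector effects, and to extend Result 2 to larger analysing powers.

## References

[1] A. J. Barr, *Measuring slepton spin at the LHC*, hep-ph/0511115.

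[2] W. S. Cho, K. Choi, Y. G. Kim and C. B. Park, *$M_{T2}$-assisted on-shell reconstruction of missing momenta and its application to spin measurement at the LHC*, arXiv:0810.4853.

[3] D. Horton, *Reconstructing events with missing transverse momentum at the LHC and its application to spin measurement*, arXiv:1006.0148.

[4] C.-Y. Chen and A. Freitas, *General analysis of signals with two leptons and missing energy at the Large Hadron Collider*, arXiv:1011.5276.

[5] G. Moortgat-Pick, K. Rolbiecki and J. Tattersall, *Early spin determination at the LHC?*, arXiv:1102.0293.

[6] T. Melia, *Spin before mass at the LHC*, arXiv:1110.6185.

[7] S. Kawabata, Y. Shimizu, Y. Sumino and H. Yokoya, *Boost-invariant leptonic observables and reconstruction of parent particle mass*, arXiv:1107.4460.

[8] M. R. Buckley and M. J. Ramsey-Musolf, *Diagnosing spin at the LHC via vector boson fusion*, arXiv:1008.5151.

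[9] C. Stein, *A bound for the error in the normal approximation to the distribution of a sum of dependent random variables*, Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. 2 (1972) 583.

[10] M. A. Naimark, *Linear Representations of the Lorentz Group*, Pergamon (1964).

[11] D. R. Tovey, *On measuring the masses of pair-produced semi-invisibly decaying particles at hadron colliders*, arXiv:0802.2879.

[12] M. Serna, *A short comparison between $m_{T2}$ and $m_{CT}$*, arXiv:0804.3344.
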